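\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\val}{\operatorname{val}}
\newcommand{\Ro}{\operatorname{RO^+}}
\newcommand{\T}{\mathbb T}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\title[Circle maps and a comparison of conformal measures]{KMS states of exact circle maps by a comparison of conformal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a short proof of Thomsen's classification of the KMS states for the gauge action associated with an exact, piecewise monotone circle map. One elementary comparison of measures settles all inverse temperatures up to and including the topological entropy, and a counting argument settles the rest.
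\end{abstract}

\maketitle

\section{Introduction}

A one-parameter group of automorphisms of a $C^*$-algebra singles out, for each real number $\beta$, a convex set of equilibrium states, the $\beta$-KMS states, \cite{BR}. When the algebra is built from a dynamical system one hopes to read these sets off from the dynamics. Thomsen achieved this in \cite{Th} for the gauge action on the algebra which Schmidt and he attached to a continuous piecewise monotone map $\phi$ of the circle, \cite{ST}. When $\phi$ is exact and has a turning point he found a phase transition at the topological entropy $h(\phi)$. At $\beta = h(\phi)$ there is a single KMS state. Above this value there is one extremal KMS state for each groupoid orbit of critical points that are not pre-periodic. Below it there are none, except that a non-simple algebra has traces. The purpose of the present paper is to give an elementary proof of this result, which is Theorem 4.3 in \cite{Th} and Theorem \ref{main} below. We do not revisit the results of \cite{Th} on factor types and ground states.

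The KMS condition translates into a conformality condition for measures on the circle. This condition is awkward for two reasons: it never compares an increasing branch of an iterate of $\phi$ with a decreasing one, and the image of a branch can be arbitrarily small. The proof in \cite{Th}, the only one we know of, obtains uniqueness of the non-atomic measure by doubling the circle, disconnecting the resulting interval map, extending a trace from a hereditary subalgebra, and invoking the unique trace theorem of Deaconu and Shultz, \cite{DS}. Existence is imported from the constant slope model. The atomic measures need separate arguments, including two-sided estimates for the number of pre-images, and the case $\beta = 0$ rests on the structure theory in \cite{ST}.

Here we stay on the circle and use none of these tools. We construct a non-atomic measure $m$ which $\phi$ scales by $e^{h(\phi)}$, and show in Lemma \ref{compare} that a fully supported conformal measure with $\beta \leq h(\phi)$ dominates a multiple of $m$. On branches with a large image this is a matter of checking finitely many arcs. A branch with a small image is cut into at most two pieces by a fixed iterate which expands by more than $2$, so the inequality propagates to all branches. Since the lemma does not care whether the measure has atoms, it gives at once the uniqueness at $h(\phi)$, the absence of KMS states at the non-zero values below $h(\phi)$, and the description of the traces. For $\beta > h(\phi)$ it suffices to count branches. Apart from the construction of the groupoid we quote two general facts: Neshveyev's description of the KMS states of an \'etale groupoid, \cite{N}, and Renault's criterion for simplicity, \cite{Re}.

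Several ingredients have a history. The existence of $m$ is in essence a theorem of Parry, \cite{Pa}, and we obtain it from a divergent series in the manner of Milnor and Thurston, \cite{MT}, and Patterson, \cite{Pt}. The entropy formula in Lemma \ref{entropy} is due to Misiurewicz and Szlenk, \cite{MS}. We include both proofs because they are short. For interval maps the uniqueness of the scaled measure is known by other methods, cf. \cite{DS} and \cite{AM}, and the idea of letting the expansion of an iterate outweigh a factor $2$ goes back to Lasota and Yorke, \cite{LY}. Lemma \ref{fold} sharpens an observation from the proof of Lemma 3.5 in \cite{Th}. The atomic measures are those of \cite{Th}, with predecessors for rational maps in \cite{IKW}, and the exceptional points and their role for simplicity were found in \cite{ST}. What we add is the comparison lemma and the deduction of the classification from it.

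\section{KMS states and conformal measures}\label{sec2}

Throughout, $\phi : \T \to \T$ is a continuous map with the following properties. It is \emph{piecewise monotone}: the circle can be cut into finitely many arcs on each of which $\phi$ has a strictly monotone lift. It is \emph{exact}: every non-empty open set is mapped onto $\T$ by some iterate of $\phi$, and hence by all later ones. Finally, it is not locally injective.

For $n \geq 0$ the \emph{valency} $\val(\phi^n,x)$ is the pair of signs which records whether $\phi^n$ increases or decreases just to the left and just to the right of $x$. We call $x$ \emph{critical for $\phi^n$} when the two signs differ, and simply \emph{critical} when this happens for $n=1$. There are finitely many critical points, and at least one. The valency $\val(\phi^{n+k},x)$ is determined by $\val(\phi^n,x)$ and $\val(\phi^k,\phi^n(x))$. It equals the latter when $\phi^n(x)$ is critical for $\phi^k$; otherwise it equals the former, with both signs reversed if $\phi^k$ decreases at $\phi^n(x)$. A point is \emph{pre-critical} when it is critical for some iterate, i.e. when one of $x, \phi(x), \phi^2(x), \dots$ is critical, and \emph{pre-periodic} when its forward orbit is finite.

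The oriented transformation groupoid of $\phi$ is
$$
\Gamma^+_{\phi} = \left\{ (x,n-k,y) : \ n,k \geq 0, \ \phi^n(x) = \phi^k(y), \ \val(\phi^n,x) = \val(\phi^k,y) \right\},
$$
with product $(x,k,y)(y,l,z) = (x,k+l,z)$, range $r(x,k,y) = x$ and source $s(x,k,y) = y$. We write $G = \Gamma^+_{\phi}$, and let $G(k)$ be the set of elements with middle coordinate $k$. In the topology defined in Section 3 of \cite{ST}, $G$ is a second countable locally compact Hausdorff \'etale groupoid with unit space $\T$, and each $G(k)$ is open and closed. The $G$-orbit of $x$ is called its \emph{restricted orbit} and denoted by $\Ro(x)$, and $G^x_x$ is the isotropy group at $x$. We shall use three immediate facts.
\begin{enumerate}
\item[a)] $G^x_x$ is non-trivial if and only if $x$ is pre-periodic. Indeed, when $x$ is pre-periodic the sequence $\left(\phi^n(x), \val(\phi^n,x)\right)$ must repeat a value, and the converse is clear.
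\item[b)] If $c = \phi^j(x)$ is critical then $(x,j,c) \in G$, because $\val(\phi^{j+1},x) = \val(\phi,c)$.
\item[c)] If $c$ is critical then all points of $\Ro(c)$ are pre-critical, because $c$ is critical for $\phi^k$ for all $k \geq 1$.
\end{enumerate}

The \emph{gauge action} on $C^*_r(G)$ is given by $\alpha_t(f) = e^{ikt}f$ for $f \in C_c(G(k))$. A state $\omega$ is a \emph{$\beta$-KMS state} when $\omega(f\alpha_{i\beta}(g)) = \omega(gf)$ for all $f,g \in C_c(G)$. In particular, as in \cite{Th}, the $0$-KMS states are the tracial states. A state is called non-atomic or purely atomic when the measure representing its restriction to $C(\T)$ is so.

By a \emph{bi-section} we mean a Borel subset of some $G(k)$ on which $r$ and $s$ are injective. Every Borel subset of $G$ is a countable disjoint union of bi-sections. Let $a > 0$. A finite positive Borel measure $\mu$ on $\T$ is \emph{$a$-conformal} when
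\begin{equation}\label{conf}
\mu(s(W)) = a^k\mu(r(W))
\end{equation}
for all $k \in \mathbb Z$ and all bi-sections $W \subseteq G(k)$.

\begin{lemma}\label{transport} Let $\mu$ be $a$-conformal.
\begin{enumerate}
\item[1)] If $a \neq 1$, the pre-periodic points form a $\mu$-null set.
\item[2)] Let $A,B \subseteq \T$ be Borel sets and $n,k \geq 0$. Assume that $\phi^n$ is injective on $A$, and that for every $x \in A$ there is a $y \in B$ with
\begin{equation}\label{match}
\phi^n(x) = \phi^k(y), \qquad \val(\phi^n,x) = \val(\phi^k,y).
\end{equation}
Then $a^n\mu(A) \leq a^k\mu(B)$.
\end{enumerate}
\end{lemma}
\begin{proof} 1) For $k \neq 0$ the elements of $G$ of the form $(x,k,x)$ constitute a bi-section $W$ with $r(W) = s(W)$. By \eqref{conf} this set is null. Now use a).

2) Let $E$ be the Borel set of all $(x,n-k,y)$ with $x \in A$ and $y \in B$ satisfying \eqref{match}. Then $r(E) = A$, and $s$ is injective on $E$ because $\phi^n$ is injective on $A$. Partition $E$ into bi-sections $W_i$. Then
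$$
a^{n-k}\mu(A) \leq \sum_i a^{n-k}\mu(r(W_i)) = \sum_i \mu(s(W_i)) \leq \mu(B). \qedhere
$$
\end{proof}

Let $P : C^*_r(G) \to C(\T)$ be the canonical conditional expectation. We use Theorem 1.3 in \cite{N} in the following form. For every $\beta \in \mathbb R$ and every $e^{\beta}$-conformal probability measure $\mu$, the state $\omega_{\mu} = \int_{\T} P(\,\cdot\,) \, d\mu$ is a $\beta$-KMS state. Conversely, for every $\beta$-KMS state $\omega$ there are an $e^{\beta}$-conformal probability measure $\mu$ and states $\omega_x$ on the group algebras $C^*(G^x_x)$ such that
\begin{equation}\label{nesh}
\omega(f) = \int_{\T} \sum_{g \in G^x_x} f(g)\,\omega_x(u_g) \ d\mu(x), \qquad f \in C_c(G),
\end{equation}
where the $u_g$ are the canonical unitaries. (For $\beta = 0$ the theorem is applied to the zero cocycle. It is formulated for the full $C^*$-algebra, but states of $C^*_r(G)$ pull back to the full algebra, and $\omega_{\mu}$ is defined on $C^*_r(G)$.)

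\begin{prop}\label{bijection} For $\beta \neq 0$ the map $\mu \mapsto \omega_{\mu}$ is an affine bijection from the $e^{\beta}$-conformal probability measures onto the $\beta$-KMS states.
\end{prop}
\begin{proof} By a) and Lemma \ref{transport} 1), the group $G^x_x$ in \eqref{nesh} is trivial for $\mu$-almost all $x$. Hence $\omega = \omega_{\mu}$. The map is injective since $\omega_{\mu}$ restricts to $\mu$ on $C(\T)$.
\end{proof}

The next lemma is where we need the presence of a critical point.

\begin{lemma}\label{fold} Let $U \subseteq \T$ be open and non-empty. There is a $p \geq 1$ such that every $y \in \T$, with at most one exception, has pre-images $z_+,z_- \in U$ under $\phi^p$ with $\val(\phi^p,z_{\pm}) = (\pm,\pm)$.
\end{lemma}
\begin{proof} By exactness $U$ contains a critical point for some iterate $\phi^n$. On the two sides of this point there are open arcs $U_+,U_- \subseteq U$ which $\phi^n$ maps homeomorphically onto the same open arc $V$, one increasingly and the other decreasingly. Choose $k$ with $\phi^k(V) = \T$, and write $\phi^k = e^{2\pi i F}$ on $V$, with $F : V \to \mathbb R$ continuous. The interval $F(V)$ has length at least $1$, so every $y \in \T$ but at most one has the form $e^{2\pi i t}$ with $t$ in the interior of $F(V)$. The function $F - t$ then takes both signs and has finitely many zeroes, so it changes sign at some $v \in V$. Thus $\phi^k(v) = y$ and $v$ is not critical for $\phi^k$. With $p = n+k$, the pre-images of $v$ in $U_+$ and $U_-$ are, in some order, the required points.
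\end{proof}

A non-critical fixed point $x_0$ will be called \emph{exceptional} when all other points of $\phi^{-1}(x_0)$ are critical.

\begin{lemma}\label{orbits} \
\begin{enumerate}
\item[1)] There is at most one exceptional point. If $x_0$ is exceptional then $\Ro(x_0) = \{x_0\}$ and the degree of $\phi$ is $1$ or $-1$.
\item[2)] The restricted orbit of every other point is dense in $\T$.
\item[3)] A non-zero $a$-conformal measure has full support, unless $a = 1$ and the measure is concentrated at an exceptional point.
\end{enumerate}
\end{lemma}
\begin{proof} 1) Let $x_0$ be exceptional. By induction on $n$, it is the only point of $\phi^{-n}(x_0)$ which is not critical for $\phi^n$. Hence $\Ro(x_0) = \{x_0\}$, and $x_0$ must be the one exception in Lemma \ref{fold} for $U = \T$. The degree is the number of pre-images of $x_0$ of valency $(+,+)$ minus the number of those of valency $(-,-)$, so it is $\pm 1$.

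2) Assume that $x$ is not exceptional, and let $U$ be open and non-empty. If some $c = \phi^j(x)$ is critical, exactness gives a point of $U$ which an iterate maps to $c$, and this point is in $\Ro(c) = \Ro(x)$ by b). Assume then that $x$ is not pre-critical. There is a non-critical point $u$ with $u \neq \phi(u)$ and $x \in \{u,\phi(u)\}$: take $u = x$ if $x$ is not fixed, and a non-critical pre-image $u \neq x$ of $x$ if it is. The conclusion of Lemma \ref{fold} holds for at least one of the points $u$ and $\phi(u)$. In either case $\phi(u)$ has pre-images in $U$ of both valencies $(+,+)$ and $(-,-)$, under $\phi^{p+1}$ or $\phi^p$. One of them is in $\Ro(x)$.

3) If the measure vanishes on a non-empty open set $U$, it vanishes on $r(s^{-1}(U))$ by \eqref{conf}. By 2) it is then concentrated at an exceptional point, and $a = 1$ by Lemma \ref{transport} 1).
\end{proof}

\section{The non-atomic KMS state}

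This section is devoted to the following

\begin{thm}\label{unique} The entropy $h(\phi)$ is positive, and there is a non-atomic $e^{h(\phi)}$-conformal probability measure $m$. If $0 < a \leq e^{h(\phi)}$ and $\mu$ is an $a$-conformal probability measure with full support, then $a = e^{h(\phi)}$ and $\mu = m$.
\end{thm}

Fix a finite set $D \subseteq \T$, with at least two elements, which cuts the circle into closed arcs on each of which $\phi$ is injective. For $n \geq 1$ set
$$
D_n = \bigcup_{j=0}^{n-1} \phi^{-j}(D), \qquad \ell_n = \# D_n .
$$
The $\ell_n$ components of $\T \setminus D_n$ will be called \emph{$n$-cells}. If $J$ is an $n$-cell, each of $J, \phi(J), \dots, \phi^{n-1}(J)$ lies in a $1$-cell. Hence $\phi^n$ is injective on $\overline{J}$, and
\begin{equation}\label{count}
\# \phi^{-n}(y) \leq \ell_n, \qquad y \in \T .
\end{equation}
From $D_{n+k} = D_n \cup \phi^{-n}(D_k)$ we get $\ell_{n+k} \leq \ell_n + \ell_n\ell_k$. The sequence $\ell_n + 1$ is therefore submultiplicative, and
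\begin{equation}\label{lambda}
\lambda = \lim_{n \to \infty} \ell_n^{1/n} \quad \text{exists and satisfies} \quad \lambda^n \leq \ell_n + 1 \ \text{ for all } n.
\end{equation}
By exactness some $\phi^j$ maps each of two disjoint arcs onto $\T$. Then $\ell_{jk} \geq 2^k$ for all $k$ by \eqref{count}, so $\lambda > 1$.

\begin{lemma}\label{existence} There is a non-atomic probability measure $m$ on $\T$ such that
\begin{equation}\label{scale}
m(\phi^n(A)) = \lambda^n m(A)
\end{equation}
whenever $\phi^n$ is injective on the Borel set $A$. It is $\lambda$-conformal and has full support.
\end{lemma}
\begin{proof} For $z \in \bigcup_n D_n$ let $\tau(z)$ be the least $j \geq 0$ with $\phi^j(z) \in D$. For $a > \lambda$ set
$$
Z(a) = \sum_z a^{-\tau(z)} = (a-1)\sum_{n=1}^{\infty} \ell_n a^{-n}, \qquad m_a = Z(a)^{-1}\sum_z a^{-\tau(z)}\delta_z .
$$
By \eqref{lambda}, $Z(a)$ is finite and tends to infinity as $a \downarrow \lambda$. Let $m$ be a weak* limit of the probability measures $m_a$ along a sequence $a \downarrow \lambda$.

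A point $z \notin D$ is in $\bigcup_n D_n$ if and only if $\phi(z)$ is, and then $\tau(z) = \tau(\phi(z)) + 1$. Hence
\begin{equation}\label{ma}
m_a(\phi(A)) = a\, m_a(A)
\end{equation}
when $A$ is contained in a $1$-cell. In particular, $m_a(J) \leq \lambda^{-n}$ for every $n$-cell $J$. A point $x$ has an open neighbourhood made up of $x$ and at most two $n$-cells, and its $m_a$-measure is at most $Z(a)^{-1} + 2\lambda^{-n}$. Thus $m(\{x\}) \leq 2\lambda^{-n}$ for all $n$, and $m$ is non-atomic. We may therefore pass to the limit in \eqref{ma} when $A$ is an arc in a $1$-cell. The identity $m(\phi(A)) = \lambda m(A)$ extends from these arcs to the Borel subsets of each $1$-cell. Since finite sets are null, \eqref{scale} follows for $n=1$ by cutting $A$ at $D$, and then for all $n$ by iteration.

A bi-section in $G(k)$ is a countable disjoint union of bi-sections $W$ for each of which there are $n,j \geq 1$ with $n-j = k$ such that $r(W)$ lies in the closure of an $n$-cell, $s(W)$ lies in the closure of a $j$-cell, and $\phi^n(r(W)) = \phi^j(s(W))$. Then $\lambda^n m(r(W)) = \lambda^j m(s(W))$ by \eqref{scale}. Hence $m$ is $\lambda$-conformal, and it has full support by Lemma \ref{orbits} 3).
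\end{proof}

From now on the \emph{length} of an arc is its $m$-measure. As $m$ is non-atomic with full support, the corresponding arc length metric $d$ induces the usual topology on $\T$. Let $\delta_q > 0$ be the least length of a $q$-cell. An arc of length less than $\delta_q$ contains at most one point of $D_q$.

\begin{lemma}\label{entropy} $h(\phi) = \log \lambda$.
\end{lemma}
\begin{proof} Recall that $h(\phi) = \sup_{\epsilon > 0} \limsup_n \frac{1}{n}\log R_n(\epsilon)$, where $R_n(\epsilon)$ is the least number of sets
$$
B_n(x,\epsilon) = \left\{ y : \ d(\phi^j(x),\phi^j(y)) \leq \epsilon, \ 0 \leq j < n \right\}
$$
that cover $\T$. By \eqref{scale}, $\phi$ is $\lambda$-Lipschitz. Hence $R_n(\epsilon) \leq \epsilon^{-1}\lambda^n + 1$ and $h(\phi) \leq \log \lambda$. Conversely, fix $q$ and let $2\epsilon < \delta_q$. Each ball of radius $\epsilon$ is covered by the closures of two $q$-cells. Therefore $B_{kq}(x,\epsilon)$ is covered by $2^k$ sets $\bigcap_{i=0}^{k-1} \phi^{-iq}(\overline{J_i})$, where the $J_i$ are $q$-cells. On such a set $\phi^{kq}$ is injective, so its measure is at most $\lambda^{-kq}$. Thus $R_{kq}(\epsilon) \geq 2^{-k}\lambda^{kq}$, and $h(\phi) \geq \log\lambda - q^{-1}\log 2$ for every $q$.
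\end{proof}

We come to the central step.

\begin{lemma}\label{compare} Let $0 < a \leq \lambda$, and let $\mu$ be an $a$-conformal measure with full support. There is a $\kappa > 0$ such that
$$
\mu \ \geq \ \kappa \, (\lambda/a)^k \, m \qquad \text{for all } k \geq 1 .
$$
\end{lemma}
\begin{proof} Fix $q$ with $\lambda^q > 2$. A \emph{branch of order $n$} is a non-empty open arc $J$ on which $\phi^n$ is injective, and hence either increasing or decreasing. We call it \emph{long} when $\phi^n(J)$ has length at least $\delta_q$.

Choose finitely many non-empty open arcs $K_i$ such that every arc of length at least $\delta_q$ contains one of them. Lemma \ref{fold}, with $U = \T$, provides a number $p$ and for each $i$ an increasing branch $A_i^+$ and a decreasing branch $A_i^-$, both of order $p$, which $\phi^p$ maps into $K_i$. Since $\mu$ has full support,
$$
\kappa = \min_{i,\pm} \ a^p\mu(A_i^{\pm})
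$$
is positive. If $J$ is a long branch of order $n$, then $\phi^n(J)$ contains some $K_i$. We apply Lemma \ref{transport} 2) to $J$ and the one of $A_i^{\pm}$ which has the same orientation, and get
\begin{equation}\label{long}
a^n\mu(J) \geq \kappa .
\end{equation}

Now fix $k \geq 1$. Set $t = \kappa(\lambda/a)^k$ and $\nu = tm - \mu$, and let
$$
M = \sup \left\{ \lambda^n\nu(J) : \ J \ \text{is a branch of order} \ n \geq k \right\}.
$$
By \eqref{scale} we have $\lambda^n m(J) \leq 1$ for every branch of order $n$, so $M \leq t < \infty$. Suppose that $M > 0$, and consider a branch $J$ of order $n \geq k$. If $J$ is long, then by \eqref{long}
$$
\lambda^n\nu(J) \leq t - \kappa(\lambda/a)^n \leq 0 .
$$
If it is not, $\phi^n(J)$ contains at most one point of $D_q$. After the removal of at most one point, $J$ therefore consists of at most two branches of order $n+q$. Since $m$ is non-atomic, $\nu$ is non-positive on points, and so
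$$
\lambda^n\nu(J) \leq 2\lambda^{-q}M .
$$
It follows that $M \leq 2\lambda^{-q}M < M$, which is absurd. Hence $M \leq 0$.

When $U$ is open, the components of $U \setminus D_k$ are branches of order $k$. Thus $tm(U) \leq \mu(U)$ for all open $U$, and $tm \leq \mu$ by regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}] The first statement follows from Lemma \ref{existence} and Lemma \ref{entropy}. Let $\mu$ be as in the second. By Lemma \ref{compare} we have $\kappa(\lambda/a)^k \leq 1$ for all $k$, so $a = \lambda$. Let $t$ be the largest number with $\mu \geq tm$. The measure $\mu - tm$ is $\lambda$-conformal. Were it non-zero, it would have full support by Lemma \ref{orbits} 3), and would dominate a positive multiple of $m$ by Lemma \ref{compare}, contrary to the choice of $t$. Hence $\mu = tm$, and $t = 1$.
\end{proof}

\section{The atomic KMS states and the classification}

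Let $O_1, \dots, O_N$ be the distinct restricted orbits of the critical points that are not pre-periodic; possibly $N = 0$. They are countable sets, and by b) and c) their union consists of the points that are pre-critical but not pre-periodic.

\begin{lemma}\label{atomic} Let $a > \lambda$. Each $O_i$ carries exactly one $a$-conformal probability measure, and the $a$-conformal probability measures on $\T$ are the convex combinations of these $N$ measures.
\end{lemma}
\begin{proof} Fix $c \in O_i$. Since $G^c_c$ is trivial, there is for each $z \in O_i$ a unique integer $\theta(z)$ with $(z,\theta(z),c) \in G$, and $k = \theta(x) - \theta(y)$ when $(x,k,y) \in G$ and $x \in O_i$. Hence a measure carried by $O_i$ satisfies \eqref{conf} if and only if it is a multiple of
\begin{equation}\label{orbitmeasure}
\sum_{z \in O_i} a^{-\theta(z)}\delta_z .
\end{equation}
By b) and c), every $z \in O_i$ lies in $\phi^{-j}(c')$ for some $j \geq 0$ and some critical point $c' \in O_i$, and then $\theta(z) = j + \theta(c')$. By \eqref{count} the total mass of \eqref{orbitmeasure} is therefore at most
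$$
\sum_{c'} a^{-\theta(c')}\Big(1 + \sum_{j=1}^{\infty} \ell_j a^{-j}\Big) < \infty .
$$
This proves the first assertion.

Let $\mu$ be an $a$-conformal probability measure. Its restriction to each $O_i$ is $a$-conformal, so it remains to show that $\mu$ is carried by $\bigcup_i O_i$. Take $p$ from Lemma \ref{fold} with $U = \T$, and a point $y_0$ such that the conclusion of that lemma holds for all $y \neq y_0$. Set
$$
Y_n = \left\{ x \in \T : \ x \ \text{is not critical for} \ \phi^n \ \text{and} \ \phi^n(x) \neq y_0 \right\}.
$$
For an $n$-cell $J$, Lemma \ref{transport} 2) with $A = Y_n \cap \overline{J}$ and $B = \T$ gives $a^n\mu(Y_n \cap \overline{J}) \leq a^p$. Hence $\mu(Y_n) \leq \ell_n a^{p-n}$, which tends to $0$. A point which is neither pre-critical nor pre-periodic is in $Y_n$ for all large $n$, so these points form a null set. By Lemma \ref{transport} 1) so do the pre-periodic points.
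\end{proof}

\begin{lemma}\label{traces} If there is no exceptional point, $C^*_r(G)$ is simple and has no tracial state. If $x_0$ is exceptional, there is a surjective $*$-homomorphism $\pi : C^*_r(G) \to C(\T)$ such that the tracial states are exactly the compositions of $\pi$ with the states of $C(\T)$. They all restrict to $\delta_{x_0}$ on the unit space.
\end{lemma}
\begin{proof} Let $\omega$ be a tracial state and $\mu$ the $1$-conformal measure in \eqref{nesh}. Since $1 < \lambda$, Theorem \ref{unique} shows that $\mu$ does not have full support. By Lemma \ref{orbits} there is an exceptional point $x_0$, and $\mu = \delta_{x_0}$.

Assume that $x_0$ is exceptional. As $\Ro(x_0) = \{x_0\}$, the set $s^{-1}(x_0)$ is the group $H = G^{x_0}_{x_0}$, which is infinite cyclic by a). The regular representation of $C^*_r(G)$ on $\ell^2(s^{-1}(x_0))$ is thus a $*$-homomorphism $\pi$ onto $C^*_r(H) = C^*(H) \cong C(\T)$, given on $C_c(G)$ by $\pi(f) = \sum_{g \in H} f(g)u_g$. Any state of this abelian algebra pulls back to a tracial state. Conversely, for a tracial state $\omega$ we have seen that $\mu = \delta_{x_0}$, and then \eqref{nesh} says that $\omega = \omega_{x_0} \circ \pi$.

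Assume finally that there is no exceptional point. All restricted orbits are then dense by Lemma \ref{orbits} 2). The points with trivial isotropy are dense too, because their complement is $m$-null by Lemma \ref{transport} 1) and $m$ has full support. By Proposition II.4.6 in \cite{Re}, a second countable locally compact Hausdorff \'etale groupoid with these two properties has a simple reduced $C^*$-algebra.
\end{proof}

Putting the pieces together we obtain Thomsen's theorem.

\begin{thm}\label{main} Let $\phi : \T \to \T$ be continuous, piecewise monotone, exact and not locally injective, and let $N$ be the number of restricted orbits which contain a critical point that is not pre-periodic. The following hold for the gauge action on $C^*_r(\Gamma^+_{\phi})$.
\begin{enumerate}
\item[1)] For $\beta < h(\phi)$, $\beta \neq 0$, there is no $\beta$-KMS state.
\item[2)] For $\beta = h(\phi)$ there is exactly one $\beta$-KMS state, and it is non-atomic.
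\item[3)] For $\beta > h(\phi)$ there are exactly $N$ extremal $\beta$-KMS states, and all $\beta$-KMS states are purely atomic.
\item[4)] There is a $0$-KMS state if and only if $C^*_r(\Gamma^+_{\phi})$ is not simple, and this is the case if and only if $\phi$ has a non-critical fixed point whose other pre-images are all critical. The degree of $\phi$ is then $1$ or $-1$, and the $0$-KMS states are purely atomic and correspond bijectively to the Borel probability measures on $\T$.
\end{enumerate}
\end{thm}
\begin{proof} For $\beta \neq 0$, Proposition \ref{bijection} identifies the $\beta$-KMS states with the $e^{\beta}$-conformal probability measures, and these have full support by Lemma \ref{orbits} 3). Hence 1) and 2) follow from Theorem \ref{unique}. Since $\lambda = e^{h(\phi)}$ and the $O_i$ are disjoint, 3) follows from Lemma \ref{atomic}. Finally, 4) follows from Lemma \ref{traces} and Lemma \ref{orbits} 1), since an algebra with $C(\T)$ as a quotient is not simple.
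\end{proof}

Note that no lower bound on the number of pre-images of a critical point was needed. The divergence of the sum \eqref{orbitmeasure} for $0 < a \leq e^{h(\phi)}$, which is a step in the proof in \cite{Th}, is here a consequence. If the sum were finite it would define a purely atomic $a$-conformal measure with full support, and Theorem \ref{unique} excludes this.

\end{document}
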